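\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Field Extensions and the Size of Monotone Span Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We study how the size of a monotone span program depends on the field once the characteristic is fixed. We construct monotone Boolean functions of $r$ variables that have monotone span programs of size $r$ over the reals, but require size $2^{r^{\Omega(1)}}$ over the rationals. For every prime $p$ we also construct functions that have size $r$ over a finite extension of $\F_p$, but require size $r^{\Omega(\log r/\log\log r)}$ over $\F_p$. Thus algebraic extensions give superpolynomial savings in every characteristic.
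\end{abstract}

\section{Introduction}

Monotone span programs are a linear-algebraic model of computation introduced by Karchmer and Wigderson \cite{KW}. A program assigns vectors to Boolean variables, and accepts when the vectors of the true variables span a fixed target. The model is equivalent to linear secret sharing (see the survey \cite{Beimel}), and it provides interpolants for Nullstellensatz refutations \cite{PS}. Superpolynomial lower bounds were proved in \cite{BGW,Gal} and exponential ones in \cite{RPRC,PR}.

A basic question about the model is how its power depends on the field. For fields of different characteristics this is well understood. Beimel and Weinreb \cite{BW} obtained superpolynomial separations, answering a question of Pudl\'ak and Sgall \cite{PS}, and Pitassi and Robere \cite{PR} made them exponential.

These results leave open whether the characteristic is all that matters. An extension of degree $t$ saves at most a factor of $t$, since each vector can be replaced by its multiples by a basis of the extension. But the constants of a small program can generate a field of exponential degree: $n$ successive square roots of $3$ already give degree $2^n$. So it is not clear whether real programs can be turned into rational ones at polynomial cost, or programs over large fields of characteristic two into binary ones.

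The methods behind the lower bounds above cannot rule out such a simulation. They rest on the rank of a matrix \cite{Razborov,Gal} or on Nullstellensatz degree \cite{PR,dR}, and neither changes when the field is extended. Similar questions have been studied for arithmetic circuits \cite{HY}, for nonnegative rank \cite{CKMSW,Shitov} and for matrix rigidity \cite{BK}. For monotone span programs we know of no earlier superpolynomial gap between fields of the same characteristic.

Here we answer the question in every characteristic. We give functions of $r$ variables that have real programs with one vector per variable, but need size $2^{r^{\Omega(1)}}$ over $\Q$ (Corollary~\ref{cor:real}). The same gap holds between $\F_p$ and a finite extension of it, for suitable primes $p$ growing with $r$ (Corollary~\ref{cor:large}). For every fixed prime $p$ we obtain a gap of $r$ against $r^{\Omega(\log r/\log\log r)}$ (Corollary~\ref{cor:fixed}).

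The small programs use an element $\theta$ of exponential degree $N$. The lower bounds rest on the fact that a space of dimension at most $N/2$ over the base field cannot imitate multiplication by the powers of $\theta$, even with partial and many-valued maps. Given a small program over the base field, we use this to find formal combinations of inputs on which a certain inconsistent linear system appears, to that program, to have a solution. These combinations depend on the program, which is how the argument tells a field from its extensions.

We then extend the apparent solution to a Nullstellensatz design in the sense of \cite{BCEIP}. In characteristic zero this step uses a product of Grigoriev's knapsack functionals \cite{Grigoriev} to let sums of Boolean variables stand for field elements, as Raghavendra and Weitz \cite{RW} and Hakoniemi \cite{Hakoniemi} do for Sums-of-Squares. The final dimension count adapts the lifting argument of Pitassi and Robere \cite{PR}, with the equality gadget as in \cite{dR}.

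\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $(z)_i=z(z-1)\cdots(z-i+1)$ for the falling factorial. The indicator of a condition $C$ is $\mathbf 1[C]$. The degree of a function on the Boolean cube is the degree of its multilinear polynomial. All vector spaces of which we take dimensions are finite-dimensional, and random choices are uniform unless stated otherwise.

\subsection{Monotone span programs and tilings}

A \textbf{monotone span program} over a field consists of a non-zero target vector and a list of vectors, each labelled by one of $r$ variables. It accepts a set of variables if the vectors labelled by members of the set span the target. Its \textbf{size} is the length of the list. A program computes the same function over every extension of its field.

A \textbf{tiling} of a finite non-empty set $\mathcal X\times\mathcal Y$ of \textbf{size} $s$ is an identity
\[
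1=\sum_{i\in[s]}u_i(x)v_i(y)\qquad(x\in\mathcal X,\ y\in\mathcal Y).
\]
We call the products $u_iv_i$ its \textbf{terms}. We use the following form of G\'al's characterization of span program size \cite{Gal}.

\begin{lemma}\label{lem:gal}
Given a tiling of size $r$ over a field, there is a monotone function $f$ of $r$ variables with a program of size $r$ over that field, such that the following holds. Any program of size $s$ for $f$, over any field $\kk$, gives a tiling of size $s$ over $\kk$ in which the support of each term lies in the support of a term of the given tiling.
\end{lemma}

\begin{proof}
Let $f$ be computed by the vectors $v_1,\ldots,v_r$, with the all-ones function on $\mathcal Y$ as the target. It accepts $\{i:u_i(x)\neq0\}$ for every $x$ and rejects $\{i:v_i(y)=0\}$ for every $y$.

Take another program for $f$, with vectors $m_1,\ldots,m_s$. For each $x$ write its target as $\sum_j u'_j(x)m_j$, using only labels $i$ with $u_i(x)\neq0$. For each $y$ choose a linear functional $\Lambda_y$ that is $1$ on the target and $0$ on all vectors with a label $i$ such that $v_i(y)=0$. Then $1=\sum_j u'_j(x)\Lambda_y(m_j)$ is the required tiling.
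\end{proof}

\subsection{The fields}

Throughout, $F$ is a field containing a primitive $N$th root of unity, and $K=F(\theta)$ is an extension of degree $N\geq2$ with $\theta^N=\gamma\in F$. We put $n=\lceil\log_2N\rceil$. Upper bounds will hold over the subfield $K_0$ of $K$ generated by $\theta$ alone. Lower bounds will hold over a subfield $\kk$ of $F$ such that $1,\gamma,\ldots,\gamma^{\delta-1}$ is a basis of $F$ over $\kk$. We use two settings.

\begin{itemize}
\item[(I)] Here $N=2^n\geq4$, $\gamma=3$, $\kk=F$ and $\delta=1$. The field $F$ is either the cyclotomic field $\Q(\zeta_N)$, or $\F_p$ for a prime $p$ with $p\equiv1\pmod N$ and $p\equiv2\pmod3$.
\item[(II)] Here $\kk=\F_p$, $F=\F_{p^\delta}$, $N=p^\delta-1$, and $\gamma$ generates $F^*$.
\end{itemize}

In each case $X^N-\gamma$ is indeed irreducible over $F$. Over $\Q(\zeta_N)$ it is Eisenstein at a prime above $3$, since $3$ is unramified. In the two finite cases Kummer theory applies, since $\gamma$ has order $N$ in $F^*/(F^*)^N$. In (I) this is because $3$ is a non-square modulo $p$ by quadratic reciprocity. Note that in characteristic zero $K_0$ is isomorphic to the real field $\Q(3^{1/N})$.

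\section{Partial modules}

This section contains the only argument that uses the degree of $K$ over $F$. Subspaces, dimensions and ranks are over $F$ unless stated otherwise, and expectations over $a,c,c'$ range over $\{0,\ldots,N-1\}$.

For subspaces $A,B$ let $\dist(A,B)=\dim(A+B)-\dim(A\cap B)$. The first lemma is an averaged form of Wagner's theorem that an almost invariant subspace is close to an invariant one \cite{Wagner}; see also \cite{KP,PolishchukRyan}. We include a proof of the form we need.

\begin{lemma}\label{lem:wagner}
For every $F$-subspace $A$ of a $K$-vector space there is a $K$-subspace $A'$ with $\dist(A,A')\leq2\,\Ex_c\dim\big((A+\theta^cA)/A\big)$.
\end{lemma}

\begin{proof}
Let $f(Y)=\Ex_c\dist(Y,\theta^cA)$, so that the claimed bound is $f(A)$. Since $\dist(Y,B)=2\dim(Y+B)-\dim Y-\dim B$, we have
\[
f(Y+Y')+f(Y\cap Y')\leq f(Y)+f(Y').
\]
Hence the minimizers of $f$ are closed under intersection, and there is a least one, $A'$. As $\theta^NA=A$, we have $f(\theta Y)=f(Y)$. So $\theta A'=A'$, and $\dist(A,A')=f(A')\leq f(A)$.
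\end{proof}

Next we show that a small space carries no approximate action of $K$. Approximate homomorphisms in the rank metric are studied in \cite{EG,KZ}. We need only a bound on the dimension, but with a loss polynomial in $n$.

\begin{lemma}\label{lem:approx}
Let $\dim Q\leq N/2$, and let $\rho(c)$, $c\in\Z$, be linear maps $Q\to Q$ with $\rho(c+N)=\gamma\rho(c)$. Then
\[
\Ex_a\rk\rho(a)\leq(2n+4)\,\Ex_{a,c}\rk\big(\rho(a+c)-\rho(c)\rho(a)\big).
\]
\end{lemma}

\begin{proof}
Let $U$ be a $K$-space, and let $V$ be an $F$-space with operators $\sigma_0,\ldots,\sigma_{N-1}$. Put $T_c=\theta^c\oplus\sigma_c$. For a subspace $\Gamma\subseteq U\oplus V$ define
\[
\err(\Gamma)=\Ex_c\dim\big((\Gamma+T_c\Gamma)/\Gamma\big),\qquad
\rk(\Gamma)=\dim\pr_U\Gamma-\dim(\Gamma\cap U).
\]
If $S$ is invariant under all $T_c$, then
\begin{equation}\label{eq:err}
\err(\Gamma\cap S)+\err\big((\Gamma+S)/S\big)\leq\err(\Gamma),
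\end{equation}
where the second term uses the induced operators. Indeed, the dimension of a subspace is the dimension of its intersection with $S$ plus that of its image modulo $S$, and $(\Gamma+T_c\Gamma)\cap S$ contains $(\Gamma\cap S)+T_c(\Gamma\cap S)$.

We claim that if $V$ is a direct sum of at most $2^i$ invariant subspaces, each of dimension at most $N/2$, then
\begin{equation}\label{eq:claim}
\rk(\Gamma)\leq(2i+4)\err(\Gamma).
\end{equation}

Let first $i=0$. By \eqref{eq:err} and Lemma~\ref{lem:wagner}, both $\pr_U\Gamma$ and $\Gamma\cap U$ are within distance $2\err(\Gamma)$ of $K$-subspaces. So $\rk(\Gamma)$ is within $4\err(\Gamma)$ of a multiple of $N$. But $\rk(\Gamma)=\dim\pr_V\Gamma-\dim(\Gamma\cap V)$ lies between $0$ and $N/2$, and \eqref{eq:claim} follows.

For $i>0$ write $V=V'\oplus V''$, with at most $2^{i-1}$ summands in each part. Let $A=\pr_U(\Gamma\cap(U\oplus V'))$. By \eqref{eq:err} we have $\err(A)\leq\err(\Gamma)$, so there is a $K$-subspace $U'$ with $\dist(A,U')\leq2\err(\Gamma)$. Put $S=U'\oplus V'$, $\Gamma'=\Gamma\cap S$ and $\Gamma''=(\Gamma+S)/S\subseteq(U/U')\oplus V''$. Then
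\begin{align*}
\rk(\Gamma')&=\dim(A\cap U')-\dim(\Gamma\cap U'),\\
\rk(\Gamma'')&=\dim(\pr_U\Gamma+U')-\dim(A+U').
\end{align*}
Hence $\rk(\Gamma)\leq\rk(\Gamma')+\rk(\Gamma'')+\dist(A,U')$. The induction hypothesis and \eqref{eq:err} now give \eqref{eq:claim}.

To prove the lemma we tensor with the regular representation. Let $U=K\otimes Q$ and $V=F^{\Z/N}\otimes Q$, and let $\sigma_c(e_a\otimes h)=e_{a+c}\otimes\rho(c)h$. The cyclic shift is diagonalizable over $F$, so $V$ is a direct sum of $N$ invariant subspaces of dimension $\dim Q$. Let $\Gamma$ be the graph of the map
\[
\Phi\colon U\to V,\qquad\Phi(\theta^a\otimes h)=e_a\otimes\rho(a)h,
\]
where the formula is valid for all $a\in\Z$. Then $\rk(\Gamma)=\rk\Phi=N\,\Ex_a\rk\rho(a)$, and
\[
\err(\Gamma)=\Ex_c\rk(\Phi\theta^c-\sigma_c\Phi)=N\,\Ex_{a,c}\rk\big(\rho(a+c)-\rho(c)\rho(a)\big).
\]
Apply \eqref{eq:claim} with $i=n$.
\end{proof}

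We also need a simple fact about random subspaces, proved by the maximization familiar from Harder--Narasimhan filtrations.

\begin{lemma}\label{lem:spread}
Let $B$ be a random subspace of $Q$, taking finitely many values, with $\Ex\dim B\geq\varepsilon\dim Q>0$. There is a subspace $Y$ with $\dim Y\geq\frac\varepsilon2\dim Q$ such that, for independent copies $B_1,\ldots,B_R$ of $B$,
\[
\Pr[Y\not\subseteq B_1+\cdots+B_R]\leq(1-\varepsilon/2)^R\dim Q.
\]
\end{lemma}

\begin{proof}
Let $Y$ maximize $\Ex\dim(B\cap Y)-\frac\varepsilon2\dim Y$. Comparison with $Q$ gives the bound on $\dim Y$. Comparison with any $Y'\subseteq Y$ gives
\[
\Ex\dim\big((Y'+(B\cap Y))/Y'\big)=\Ex[\dim(B\cap Y)-\dim(B\cap Y')]\geq\tfrac\varepsilon2\dim(Y/Y').
\]
So each new copy multiplies the expected codimension of $\sum_i(B_i\cap Y)$ in $Y$ by at most $1-\varepsilon/2$. Markov's inequality finishes the proof.
\end{proof}

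We now allow the action to be partial and many-valued. In the following definition, $(h,h')\in X_c$ should be read as ``$h'=\theta^ch$''.

\begin{definition}
A \textbf{partial module} is an $F$-space $H$ with subspaces $X_c\subseteq H\times H$, $c\in\Z$, such that
\[
(h,h')\in X_c\iff(h',h)\in X_{-c}\iff(h,\gamma h')\in X_{c+N}.
\]
Given $L$, let $I=\{0,\ldots,L\}$, and let $Z$ be the set of $x\in\{0,\ldots,N-1\}^I$ with $x_0=0$. For $x\in Z$, an \textbf{$x$-section} is a family $(h_\alpha)_{\alpha\in I}$ in $H$ with $(h_\alpha,h_{\alpha'})\in X_{x_{\alpha'}-x_\alpha}$ for all $\alpha,\alpha'$. For $y\in Z$, a \textbf{$y$-cosection} is a family $(v_\beta)_{\beta\in I}$ of linear functionals on $H$ with $v_{\beta'}(h)=v_\beta(h')$ whenever $(h,h')\in X_{y_{\beta'}-y_\beta}$.
\end{definition}

In a genuine $K$-space, $h_0$ and $v_0$ can be chosen freely. In a small partial module they are almost always orthogonal.

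\begin{theorem}\label{thm:partial}
There is $L=L(n)=O(n^4)$ such that every partial module with $\dim H\leq N/2$ has a subspace $W$ with the following properties.
\begin{itemize}
\item For all but a $2^{-n}$ fraction of $x\in Z$, every $x$-section has $h_0\in W$.
\item For all but a $2^{-n}$ fraction of $y\in Z$, every $y$-cosection has $v_0(W)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\varepsilon=1/(8n+18)$. A subquotient $Q=W^+/W^-$ of $H$ is a partial module, with the images of $X_c\cap(W^+\times W^+)$ as its relations. In $Q$ define
\begin{align*}
A_{c,c'}&=\{h:\exists h',h''\ \ (h,h')\in X_c,\ (h,h'')\in X_{c'},\ (h',h'')\in X_{c'-c}\},\\
B_c&=\{h':(0,h')\in X_c\}.
\end{align*}
These subspaces depend only on $c,c'$ modulo $N$. We first show that if $q=\dim Q>0$, then
\begin{equation}\label{eq:dichotomy}
\Ex_{c,c'}\codim A_{c,c'}\geq\varepsilon q\qquad\text{or}\qquad\Ex_c\dim B_c\geq\varepsilon q.
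\end{equation}

Suppose both fail. Choose linear maps $\rho(c)\colon Q\to Q$ with $\rho(c+N)=\gamma\rho(c)$, such that $(h,\rho(c)h)\in X_c$ for all $h$ in the first projection of $X_c$. Then $(h,h')\in X_c$ implies $h'-\rho(c)h\in B_c$. Hence $\rho(a+c)-\rho(c)\rho(a)$ maps $A_{a,a+c}$ into $B_{a+c}+B_c+\rho(c)B_a$, and its expected rank is less than $4\varepsilon q$. Also $A_{a,c}\cap\ker\rho(a)\subseteq B_{-a}$, so the expected rank of $\rho(a)$ exceeds $(1-2\varepsilon)q$. Lemma~\ref{lem:approx} gives $1-2\varepsilon<4\varepsilon(2n+4)$, contrary to the choice of $\varepsilon$.

Now start from $W^+=H$ and $W^-=0$, and repeat the following step while $Q=W^+/W^-$ is non-zero. If the first alternative of \eqref{eq:dichotomy} holds, apply Lemma~\ref{lem:spread} to the annihilator of $A_{c,c'}$ to get $Y\subseteq Q^*$, and replace $W^+$ by the preimage of $Y^\perp$. Otherwise apply it to $B_c$ to get $Y\subseteq Q$, and replace $W^-$ by the preimage of $Y$. Each step multiplies $\dim Q$ by at most $1-\varepsilon/2$. So after at most $T=2n/\varepsilon$ steps we have $W^+=W^-$. Call this subspace $W$.

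Let $L=2RT$, and split $[L]$ into $T$ blocks of $R$ disjoint pairs. We show that, apart from a few $x$ and $y$, after step $i$ all sections satisfy $h_\alpha\in W^+$ and all cosections satisfy $v_\beta(W^-)=0$, for all $\alpha,\beta\in I$ outside the first $i$ blocks. Assume this after step $i-1$. Then the members with indices outside the first $i-1$ blocks pass to the current $Q$, and satisfy the same relations there.

If step $i$ changes $W^+$, fix $\alpha$ outside the first $i$ blocks. For each pair $(\alpha',\alpha'')$ of block $i$, the image of $h_\alpha$ lies in $A_{x_{\alpha'}-x_\alpha,\,x_{\alpha''}-x_\alpha}$. For random $x$ these are $R$ independent copies of $A_{c,c'}$. If their annihilators span a space containing $Y$, then $h_\alpha$ lies in the new $W^+$.

If step $i$ changes $W^-$, fix $\beta$ outside the first $i$ blocks. Then $v_\beta$ vanishes on $B_{y_{\beta'}-y_\beta}$ for every $\beta'$ in block $i$. For random $y$ these are independent copies of $B_c$. If their sum contains $Y$, then $v_\beta$ vanishes on the new $W^-$.

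By Lemma~\ref{lem:spread}, the total probability of failure on either side is at most $(L+1)T2^n(1-\varepsilon/2)^R$. This is at most $2^{-n}$ for $R=Cn^2$ with $C$ a large absolute constant. The index $0$ lies in no block, so the theorem follows.
\end{proof}

From now on $L$, $I$ and $Z$ are as in Theorem~\ref{thm:partial}.

\section{The constraints}

In this section we define the systems of equations from which our functions are built.

\subsection{Slots}

Consider the $F$-space with basis $\langle\alpha,\beta\rangle$, where $\alpha,\beta\in I$. An \textbf{edge} is a tuple $j=(\alpha,\beta,\alpha',\beta',\tau,i)$ with $\alpha,\beta,\alpha',\beta'\in I$, $\tau\in\{0,1\}$ and $0\leq i<\delta$. Its boundary is
\[
\partial_j=\gamma^i\big(\langle\alpha,\beta\rangle-\gamma^\tau\langle\alpha',\beta'\rangle\big).
\]
The edge is \textbf{legal} for $(x,y)\in Z\times Z$ if $x_\alpha+y_\beta=x_{\alpha'}+y_{\beta'}+\tau N$. Let $J$ be the set of edges, let $J_0=J\cup\{0\}$, and put $\partial_0=-\langle0,0\rangle$.

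The \textbf{slot equations} in unknowns $z_j$, $j\in J_0$, express $\sum_jz_j\partial_j=0$. They are the $\delta(L+1)^2$ equations $e_{i,\alpha,\beta}(z)=0$, where $e_{i,\alpha,\beta}$ is the coordinate of this sum at $\gamma^i\langle\alpha,\beta\rangle$ over $\kk$. Their coefficients are integers of absolute value at most $3$ in setting (I), and elements of $\F_p$ in setting (II).

Let $\varphi_{x,y}$ be the $F$-linear map with $\varphi_{x,y}\langle\alpha,\beta\rangle=\theta^{x_\alpha+y_\beta}$. It vanishes on the boundaries of legal edges, and applying it to $\sum_jz_j\partial_j$ gives
\begin{equation}\label{eq:slot}
z_0=\sum_{j\in J}\varphi_{x,y}(\partial_j)z_j-\sum_{i,\alpha,\beta}\gamma^i\theta^{x_\alpha}\theta^{y_\beta}e_{i,\alpha,\beta}(z).
\end{equation}
Thus a solution that uses only legal edges has $z_0=0$.

\subsection{Guarded systems}

A \textbf{guarded system} with $k$ slots is a list of affine equations $e(w)=0$ over the prime field in Boolean variables $w_1,\ldots,w_M$, where some variables carry a \textbf{guard} $(l,j)\in[k]\times J$. The intended meaning is that such a variable must be $0$ unless $j$ is legal in slot $l$.

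Put $m=M^2$, and let
\[
\mathcal X=[m]^M\times Z^k,\qquad\mathcal Y=\{0,\ldots,m\}^M\times Z^k.
\]
We write their elements as $(a,x)$ and $(b,y)$, with $x=(x^1,\ldots,x^k)$ and $y=(y^1,\ldots,y^k)$. They define the assignment $w(a,b)$ with $w_i=\mathbf 1[a_i=b_i]$. A tiling of $\mathcal X\times\mathcal Y$ is \textbf{admissible} if for each term one of the following holds:
\begin{itemize}
\item there is an equation $e$ such that $e(w(a,b))\neq0$ on the whole support of the term;
\item there is a variable $w_i$ with guard $(l,j)$ such that, on the whole support of the term, $w_i=1$ and $j$ is not legal for $(x^l,y^l)$.
\end{itemize}
Both conditions are preserved when the support shrinks. So by Lemma~\ref{lem:gal} it is enough to separate the sizes of admissible tilings over $K_0$ and over $\kk$.

\subsection{The two systems}

Each system is first given in a wide form, and then rewritten so that every equation has a bounded number of variables.

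The system $\mathcal A_k$ uses setting (I) with $n=k^2$, and has $k$ slots. For each $(l,j)\in[k]\times J_0$ it has $k$ variables, guarded by $(l,j)$ if $j\neq0$. Denote their sum by $z_{l,j}$. The wide equations are the slot equations in $(z_{l,j})_{j\in J_0}$ for each $l$, together with
\[
z_{1,0}+\cdots+z_{k,0}-1=0.
\]
Using $-w=(1-w)-1$, and adding and subtracting $k$ ones, write the left side of each wide equation as
\[
e=\lambda_1+\cdots+\lambda_G-W,
\]
where each $\lambda_g$ has the form $w_i$, $1-w_i$ or $1$, and $G,W$ are integers between $k$ and $k^{O(1)}$. For this equation introduce unguarded variables $w'_{g,h}$ and $w''_{g,h}$ for $g\in[G]$, $h\in[W]$, and put $w'_{g,0}=w''_{0,h}=0$. Replace $e=0$ by the equations
\begin{equation}\label{eq:narrowA}
w'_{g,h}-w'_{g,h-1}-w''_{g,h}+w''_{g-1,h}=0,\qquad\lambda_g-w'_{g,W}=0,\qquad w''_{G,h}-1=0.
\end{equation}
Their left sides sum to $e$. The resulting system $\mathcal A_k$ has $k\leq M\leq k^{O(1)}$ variables.

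The system $\mathcal B_d$ uses setting (II) with a fixed prime $p$ and $\delta=d^4$. Implied constants for this system may depend on $p$. Let $\Sigma_0$ have no variables, no slots and the single equation $1=0$. To obtain $\Sigma_{i+1}$ from $\Sigma_i$, do the following for every equation $e=0$ of $\Sigma_i$.
\begin{itemize}
\item Create $p-1$ new slots, said to \textbf{belong} to $e$. Each new slot $l$ has one variable $z_{l,j}$ for each $j\in J_0$, guarded by $(l,j)$ if $j\neq0$.
\item Add the slot equations of these slots.
\item Replace $e=0$ by $e-\sum_lz_{l,0}=0$, where $l$ ranges over these slots.
\end{itemize}
The wide form of $\mathcal B_d$ is $\Sigma_\Delta$ with $\Delta=(p-1)d$. For a wide equation with left side $e=c_0+c_1w_{i_1}+\cdots+c_Gw_{i_G}$, put $s_0=c_0$ and let each of $s_1,\ldots,s_G$ be a sum of $p-1$ new unguarded variables. Replace $e=0$ by
\begin{equation}\label{eq:narrowB}
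s_{g-1}+c_gw_{i_g}-s_g=0\quad(g\in[G]),\qquad s_G=0.
\end{equation}
Again the left sides sum to $e$. Each round multiplies the number of wide equations by $1+(p-1)\delta(L+1)^2=d^{\Theta(1)}$. So $\mathcal B_d$ has $M=2^{\Theta(d\log d)}$ variables and at most $M$ slots.

\section{Upper bounds}

Over $K_0$ both systems have small admissible tilings, because the multipliers in \eqref{eq:slot} split into a factor depending on $x$ and a factor depending on $y$.

\begin{lemma}\label{lem:upper}
The systems $\mathcal A_k$ and $\mathcal B_d$ have admissible tilings of size $M^{O(1)}$ over $K_0$.
\end{lemma}

\begin{proof}
We first obtain an identity
\begin{equation}\label{eq:certificate}
1=\sum_ec_e\,e(w)+\sum_{w_i\text{ with guard }(l,j)}c_i\,\varphi_{x^l,y^l}(\partial_j)\,w_i
\end{equation}
in which each $c_e$ and $c_i$ is a product of a $K_0$-valued function of $x$ and a $K_0$-valued function of $y$. For the wide form of $\mathcal A_k$, substitute \eqref{eq:slot} into the last sum of $1=-(\sum_lz_{l,0}-1)+\sum_lz_{l,0}$. For $\Sigma_0$ the identity is trivial. To pass from $\Sigma_i$ to $\Sigma_{i+1}$, write $e=(e-\sum_lz_{l,0})+\sum_lz_{l,0}$ and again substitute \eqref{eq:slot} into the last sum. Finally, replace each wide equation by the sum of its narrow ones.

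There are $O(M)$ narrow equations, each in $O(1)$ variables. Split $c_e\,e(w(a,b))$ according to the values of the corresponding $O(1)$ coordinates of $b$. This gives $M^{O(1)}$ terms, each supported where $e\neq0$.

For a guard $(l,j)$ with $j=(\alpha,\beta,\alpha',\beta',\tau,i)$, drop the superscript $l$ and put
\[
\ell=x_\alpha-x_{\alpha'}+(2-\tau)N,\qquad\ell'=y_{\beta'}-y_\beta+2N.
\]
These are non-negative integers with $n+2$ binary digits $\ell_g$ and $\ell'_g$, and $j$ is legal exactly when $\ell=\ell'$. We have
\[
\varphi_{x,y}(\partial_j)=\gamma^{i+\tau-2}\theta^{x_{\alpha'}}\theta^{y_\beta}(\theta^\ell-\theta^{\ell'})
\]
and
\[
\theta^\ell-\theta^{\ell'}=\sum_g\Big(\prod_{h<g}\theta^{2^h\ell_h}\Big)\big(\theta^{2^g\ell_g}-\theta^{2^g\ell'_g}\big)\Big(\prod_{h>g}\theta^{2^h\ell'_h}\Big).
\]
Split the $g$th summand into the cases $(\ell_g,\ell'_g)=(0,1)$ and $(1,0)$, and split the guarded variable according to the common value of its coordinates in $a$ and $b$. The corresponding summand of \eqref{eq:certificate} becomes a sum of $2(n+2)m$ terms of the second admissible kind.
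\end{proof}

\section{Tables and designs}

In this section we reduce lower bounds over $\kk$ to the construction of certain linear functionals. We begin with one slot. By \eqref{eq:slot}, no pair $(x,y)$ admits a solution with $z_0=1$ on its legal edges. The next lemma shows that a formal combination of different $x$ does, as long as it is tested against only a few $\kk$-valued functions.

\begin{lemma}\label{lem:oneslot}
Let $Z'\subseteq Z$ have density greater than $2^{-n}$, and let $f_1,\ldots,f_D\colon Z'\to\kk$ with $D(L+1)\leq N/2$. For all but a $2^{-n}$ fraction of $y\in Z$ there are functions $\mu_j\colon Z'\to\kk$, $j\in J_0$, such that
\begin{itemize}
\item $\mu_0$ is the indicator of a single point;
\item for $j\in J$, $\mu_j$ is supported on those $x$ for which $j$ is legal for $(x,y)$;
\item $\sum_{j\in J_0}\big(\sum_x\mu_j(x)f_i(x)\big)\partial_j=0$ for every $i\in[D]$.
\end{itemize}
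\end{lemma}

\begin{proof}
Write $f=(f_1,\ldots,f_D)$, and let $H=F^D\otimes F^I$. Let $X_c$ be spanned by the pairs
\[
\big(f(x)\otimes e_\alpha,\ \gamma^\tau f(x)\otimes e_{\alpha'}\big)\quad\text{with }x\in Z',\ \tau\in\Z,\ x_\alpha+c=x_{\alpha'}+\tau N.
\]
This is a partial module. Let $W$ be given by Theorem~\ref{thm:partial}. For every $x\in Z'$ the vectors $f(x)\otimes e_\alpha$ form an $x$-section. So by the density assumption there is $x^*\in Z'$ with $f(x^*)\otimes e_0\in W$.

Let $y$ be such that all $y$-cosections have $v_0(W)=0$. We claim that $f(x^*)\otimes\langle0,0\rangle$ lies in the $F$-span of the vectors $f(x)\otimes\partial_j$ with $x\in Z'$ and $j$ legal for $(x,y)$. Let $\Lambda$ be a linear functional vanishing on these vectors, and put $v_\beta(u\otimes e_\alpha)=\Lambda(u\otimes\langle\alpha,\beta\rangle)$. A generator $(h,h')$ of $X_{y_{\beta'}-y_\beta}$ satisfies
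\[
x_\alpha+y_{\beta'}=x_{\alpha'}+y_\beta+\tau N,
\]
which forces $\tau\in\{-1,0,1\}$. Thus $\langle\alpha,\beta'\rangle-\gamma^\tau\langle\alpha',\beta\rangle$ is a multiple of the boundary of a legal edge, and so $v_{\beta'}(h)=v_\beta(h')$. Hence $(v_\beta)$ is a $y$-cosection, and $\Lambda(f(x^*)\otimes\langle0,0\rangle)=0$. This proves the claim.

For fixed $\alpha,\beta,\alpha',\beta',\tau$, the $\delta$ boundaries span a space over $\kk$ that is closed under multiplication by $F$, and their edges are legal for the same $(x,y)$. So the coefficients in the claim can be taken in $\kk$. Let $\mu_j(x)$ be these coefficients, and let $\mu_0$ be the indicator of $x^*$.
\end{proof}

We now pass to $k$ slots. The \textbf{weight} of $\bj\in J_0^k$ is its number of non-zero entries. Write $\bj[l\leftarrow j]$ for $\bj$ with its $l$th entry changed to $j$.

\begin{definition}
An \textbf{$\omega$-table} is a $\kk$-valued function $t$ on the tuples in $J_0^k$ of weight at most $\omega$. It is \textbf{consistent} if
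\[
\sum_{j\in J_0}t(\bj[l\leftarrow j])\,\partial_j=0
\]
whenever $j_l=0$ and $\bj$ has weight less than $\omega$. It \textbf{avoids} $(l,j)\in[k]\times J$ if it vanishes on all tuples with $j_l=j$.
\end{definition}

\begin{lemma}\label{lem:tables}
Let $s,\omega\geq1$ satisfy $s(k|J|+1)^\omega(L+1)\leq N/2$, and let $u_1,\ldots,u_s\colon\mathcal X\to\kk$. There are $y\in Z^k$, a set $A\subseteq[m]^M$ of density at least $1/2$, and for each $a\in A$ a linear map $f\mapsto t^a_f$ from functions $Z^k\to\kk$ to $\omega$-tables, such that
\begin{itemize}
\item[(i)] $t^a_1(0,\ldots,0)=1$;
\item[(ii)] $t^a_f$ avoids $(l,j)$ if $f(x)=0$ whenever $j$ is legal for $(x^l,y^l)$;
\item[(iii)] $t^a_f$ is consistent for each $f=u_i(a,\cdot)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $l=k,\ldots,0$ we construct a set $S_l\subseteq[m]^M\times Z^l$ of density at least $1-2(k-l)2^{-n}$. On it we construct functions $f_{i,\bj}$, for $i\in[s]$ and $\bj=(j_{l+1},\ldots,j_k)$ of weight at most $\omega$. There are at most $s(k|J|+1)^\omega$ of these. We start with $S_k=\mathcal X$ and the functions $u_i$.

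Given level $l$, consider those $\xi\in[m]^M\times Z^{l-1}$ whose fibre $\{x:(\xi,x)\in S_l\}$ has density greater than $2^{-n}$. Their density is at least that of $S_l$ minus $2^{-n}$. Apply Lemma~\ref{lem:oneslot} to each such fibre and the functions $f_{i,\bj}(\xi,\cdot)$. By averaging, a single $y^l$ works for all but a $2^{-n}$ fraction of these $\xi$. Let $S_{l-1}$ consist of those for which it works, let $\mu^\xi_j$ be the functions obtained, and put
\[
f_{i,(j,\bj)}(\xi)=\sum_x\mu^\xi_j(x)f_{i,\bj}(\xi,x).
\]

The hypothesis gives $k\leq N/4$, so $A=S_0$ has density at least $1/2$. For $a\in A$ define
\[
t^a_f(\bj)=\sum_xf(x)\prod_{l\in[k]}\mu_{j_l}^{(a,x^1,\ldots,x^{l-1})}(x^l),
\]
where the sum is over those $x\in Z^k$ with $(a,x^1,\ldots,x^l)\in S_l$ for all $l$. Properties (i) and (ii) follow from the first two items of Lemma~\ref{lem:oneslot}. For (iii) in slot $l$, fix $x^1,\ldots,x^{l-1}$. Summing over $x^{l+1},\ldots,x^k$ produces $f_{i,(j_{l+1},\ldots,j_k)}$. The remaining sum over $x^l$ and $j$, with the factors $\partial_j$, is zero by the third item.
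\end{proof}

\begin{definition}
A \textbf{$(d,\omega)$-design} for a guarded system assigns to each consistent $\omega$-table $t$, linearly in $t$, a linear functional $E_t$ on the functions $\{0,1\}^M\to\kk$, such that for all $q$ of degree less than $d$:
\begin{itemize}
\item[(D1)] $E_t(1)=t(0,\ldots,0)$;
\item[(D2)] $E_t(q\cdot\mathbf 1[e\neq0])=0$ for every equation $e$;
\item[(D3)] $E_t(qw_i)=0$ if $w_i$ has a guard that $t$ avoids.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:lifting}
Let $d,\omega\geq1$. Suppose that a guarded system with $M\geq2$ variables and $k$ slots has a $(d,\omega)$-design, and that
\begin{equation}\label{eq:room}
M^d(k|J|+1)^\omega(L+1)\leq N/2.
\end{equation}
Then every admissible tiling over $\kk$ has size at least $M^d/4$.
\end{theorem}

\begin{proof}
For a linear functional $E$ on the functions on $\{0,1\}^M$, define a function $\widehat E$ on $\{0,1\}^M$ by $\widehat E(w)=(-1)^{M-|w|}E(\mathbf 1_w)$, where $\mathbf 1_w$ is the indicator of the point $w$. By M\"obius inversion, the coefficient of $\prod_{i\in S}w_i$ in $\widehat E$ is
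\[
(-1)^{M-|S|}E\Big(\prod_{i\notin S}(1-w_i)\Big).
\]
So the top coefficient of $\widehat E$ is $E(1)$. Applying the same formula to $q\mapsto E(\chi q)$, we see that if $E(\chi q)=0$ for all $q$ of degree less than $d$, then $\chi\widehat E$ has degree at most $M-d$.

Let $1=\sum_{i\in[s]}u_iv_i$ be an admissible tiling. We may assume $s\leq M^d$, so Lemma~\ref{lem:tables} applies. Fix the resulting $y$ and $A$, and discard the terms with $v_i(\cdot,y)=0$. Let $\chi_i$ be $\mathbf 1[e\neq0]$ or the guarded variable, according to the condition that makes the $i$th term admissible. For all $a$, $x$ and $b$ we have
\[
1=\sum_iu_i(a,x)\,v_i(b,y)\,\chi_i(w(a,b)).
\]

Fix $a\in A$. By (iii) the tables of the functions $u_i(a,\cdot)$ are consistent, and by linearity so is $t^a_1$. Let $E^a_i$ and $E^a$ be the functionals that the design assigns to these tables. Apply the linear map $f\mapsto\widehat{E_{t^a_f}}$ to the last identity, with $b$ fixed, and evaluate at $w(a,b)$. This gives
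\begin{equation}\label{eq:rows}
\widehat{E^a}(w(a,b))=\sum_iv_i(b,y)\,\big(\chi_i\widehat{E^a_i}\big)(w(a,b)).
\end{equation}
Each $\chi_i\widehat{E^a_i}$ has degree at most $M-d$. For terms of the first kind this follows from (D2). For terms of the second kind, $v_i(\cdot,y)\neq0$ implies that $u_i(a,x)=0$ whenever the guard's edge is legal, so it follows from (ii) and (D3).

The functions of $b$ have a basis consisting of the products $\prod_{i\in S}\mathbf 1[b_i=c_i]$ with $S\subseteq[M]$ and $c_i\in[m]$. By (i) and (D1), the part of the left side of \eqref{eq:rows} with $S=[M]$ is exactly $\mathbf 1[b=a]$. So the left sides for $a\in A$ are linearly independent. The right sides all lie in $\sum_iv_i(\cdot,y)\mathcal P$, where $\mathcal P$ is spanned by the products with $|S|\leq M-d$. Since $m=M^2$,
\[
\frac{m^M}2\leq|A|\leq s\sum_{i\geq d}\binom Mi m^{M-i}\leq s\,m^M\sum_{i\geq d}M^{-i}\leq\frac{2s\,m^M}{M^d}.\qedhere
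\]
\end{proof}

\section{Lower bound for the rationals and large primes}

We now construct a design for $\mathcal A_k$ and deduce the exponential separations.

\begin{lemma}\label{lem:designA}
For large enough $k$, the system $\mathcal A_k$ has a $(k-1,k)$-design.
\end{lemma}

\begin{proof}
The characteristic is zero or exceeds $2^{k^2}$, so all denominators below are invertible. Fix a consistent $k$-table $t$. We build $E_t$ in three steps. Every map is defined on monomials of degree at most $k$, is zero on monomials of larger degree, and is extended linearly.

First treat the $z_{l,j}$ as indeterminates. For $S\subseteq[k]$ put
\[
E'\Big(\prod_{l\in S}z_{l,j_l}\Big)=\frac{(k-|S|)!}{k!}\,t(\bj),\qquad\text{where }j_l=0\text{ for }l\notin S,
\]
and let $E'$ vanish on monomials of degree at least two in some slot. Let $q$ be a monomial of degree less than $k$. If $e$ is a slot equation of slot $l$, then $E'(qe)=0$. This holds by definition if $q$ involves slot $l$ or has degree at least two in some slot, and by consistency otherwise. Also $E'(q\sum_lz_{l,0})=E'(q)$, because for $q$ as displayed each of the $k-|S|$ unused slots contributes $E'(q)/(k-|S|)$. Finally $E'(qz_{l,j})=0$ if $t$ avoids $(l,j)$.

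Secondly we pass to the Boolean variables of the wide system, using the knapsack functional of \cite{Grigoriev} in each group of $k$ variables. If a multilinear monomial $q$ contains $i_{l,j}$ variables of the group $(l,j)$, put
\[
\kappa_1(q)=\prod_{l,j}\frac{(z_{l,j})_{i_{l,j}}}{(k)_{i_{l,j}}}.
\]
This does not increase the degree. For $i<k$ we have
\[
i\frac{(z)_i}{(k)_i}+(k-i)\frac{(z)_{i+1}}{(k)_{i+1}}=z\frac{(z)_i}{(k)_i},
\]
so $\kappa_1(qz_{l,j})=\kappa_1(q)z_{l,j}$ when $\deg q<k$. Moreover $\kappa_1(qw_i)$ is divisible by $z_{l,j}$ if $w_i$ is in the group $(l,j)$. Hence $E''=E'\circ\kappa_1$ satisfies, for $\deg q<k$,
\begin{equation}\label{eq:wide}
E''(qe)=0\qquad\text{and}\qquad E''(qw_i)=0
\end{equation}
for every wide equation $e$ and every $w_i$ with a guard that $t$ avoids.

Thirdly we treat the variables of \eqref{eq:narrowA}. For each wide equation take Boolean variables $\pi_{g,h}$, $g\in[G]$, $h\in[W]$. Let $\Omega$ be the set of assignments to these and to the wide variables in which each $\pi$ is a partial matching. The formulas
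\[
w'_{g,h}=\sum_{h'\leq h}\pi_{g,h'},\qquad w''_{g,h}=\sum_{g'\leq g}\pi_{g',h}
\]
define a map $\Omega\to\{0,1\}^M$, and pulling back along it does not increase the degree. Since $\Omega$ is downward closed, the multilinear monomials that contain a partial matching $\nu$ for each wide equation form a basis of the functions on $\Omega$. Let $\kappa_2$ act on such a monomial by keeping the wide variables and replacing
\[
\prod_{(g,h)\in\nu}\pi_{g,h}\qquad\text{by}\qquad\frac1{(W)_{|\nu|}}\prod_{(g,h)\in\nu}\lambda_g
\]
for each wide equation. This does not increase the degree either. Let $E_t$ be the pull-back to $\Omega$, followed by $E''\circ\kappa_2$. It is linear in $t$ and satisfies (D1). Since $\kappa_2(qw_i)=\kappa_2(q)w_i$ for wide variables $w_i$ and $\deg q<k$, (D3) follows from \eqref{eq:wide}.

For (D2), let $q$ be a basis monomial of degree less than $k$, with matching $\nu$ for the wide equation $e$. If $(g,h)\in\nu$, then $q\pi_{g,h}=q$. If $(g,h)$ conflicts with $\nu$, then $q\pi_{g,h}=0$. Otherwise $\kappa_2(q\pi_{g,h})=\kappa_2(q)\lambda_g/(W-|\nu|)$. Also $\kappa_2(q)\lambda_g=\kappa_2(q)$ when $\nu$ matches $g$. It follows that
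\[
\kappa_2\Big(q\big(\lambda_g-\sum_h\pi_{g,h}\big)\Big)=0,\qquad
\kappa_2\Big(q\big(\sum_g\pi_{g,h}-1\big)\Big)\in\Big\{0,\ \frac{\kappa_2(q)\,e}{W-|\nu|}\Big\},
\]
where the second expression is $0$ if $\nu$ matches $h$. By \eqref{eq:wide}, $E_t(qe')=0$ for $\deg q<k$ and every equation $e'$ of the second or third kind in \eqref{eq:narrowA}. Such an $e'$ takes values in $\{0,\pm1\}$, so $\mathbf 1[e'\neq0]=e'^2$, and (D2) follows for $\deg q<k-1$. Equations of the first kind hold everywhere on $\Omega$.
\end{proof}

\begin{theorem}\label{thm:A}
For large enough $k$, in setting (I) with $N=2^{k^2}$, there is a monotone function of $r\leq k^{O(1)}$ variables that has a monotone span program of size $r$ over $K_0$, but requires size at least $2^k$ over $F$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:gal} to the tiling for $\mathcal A_k$ from Lemma~\ref{lem:upper}. A program over $F$ for the resulting function gives an admissible tiling of the same size. With $d=k-1$ and $\omega=k$, the left side of \eqref{eq:room} is $k^{O(k)}$, which is at most $N/2$ for large $k$. By Lemma~\ref{lem:designA} and Theorem~\ref{thm:lifting}, the size is at least $M^{k-1}/4\geq2^k$.
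\end{proof}

The constants in Theorem~\ref{thm:A} do not depend on $F$. Taking $F=\Q(\zeta_N)$, and adding unused variables, we obtain the main result.

\begin{corollary}\label{cor:real}
There is $c>0$ such that for every large $r$ some monotone function of $r$ variables has a monotone span program of size at most $r$ over $\R$, but requires size at least $2^{r^c}$ over $\Q$.
\end{corollary}

Dirichlet's theorem supplies infinitely many primes for the other case of setting (I).

\begin{corollary}\label{cor:large}
There is $c>0$ such that for every large $r$ there are infinitely many primes $p$ with the following property. Some monotone function of $r$ variables has a monotone span program of size at most $r$ over a finite extension of $\F_p$, but requires size at least $2^{r^c}$ over $\F_p$.
\end{corollary}

\section{Lower bound for fixed primes}

The design of the previous section divides by large factorials, so it is not available in a fixed characteristic. For $\mathcal B_d$ we instead gain one degree in each round of the construction.

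\begin{lemma}\label{lem:designB}
The system $\mathcal B_d$ has a $(d,\Delta^2)$-design.
\end{lemma}

\begin{proof}
For $i=0,\ldots,\Delta$ and each consistent $i\Delta$-table $t$ on the slots of $\Sigma_i$, we define a functional $E^i_t$ on the functions of the variables of $\Sigma_i$. It is linear in $t$ and vanishes on monomials of degree greater than $\Delta$. For $i=0$ a table is a scalar, and we let $E^0_t(1)$ be this scalar.

Let $E^{i+1}_t$ vanish on monomials containing two distinct variables of the same new slot. Every other monomial of degree at most $\Delta$ has the form $qz$, where $q$ is a monomial in the old variables and $z=\prod_{l\in S}z_{l,j_l}$ for a set $S$ of new slots. Let $t_z$ be the $i\Delta$-table obtained from $t$ by fixing the entry of each new slot $l$ to $j_l$ if $l\in S$, and to $0$ otherwise. It is consistent. For each equation $e$ of $\Sigma_i$, let $n_e\leq p-1$ be the number of slots in $S$ that belong to $e$. Put
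\[
E^{i+1}_t(qz)=E^i_{t_z}(qP_z),\qquad P_z=\prod_e\frac{(e)_{n_e}}{(p-1)_{n_e}}.
\]
Note that $\deg P_z\leq\deg z$.

By induction $E^i_t(1)=t(0,\ldots,0)$. Also $E^i_t$ vanishes on every monomial containing $z_{l,j}$ if $t$ avoids $(l,j)$. Indeed, if $l$ is new then $t_z=0$, and if $l$ is old then $t_z$ avoids $(l,j)$ and $qP_z$ is a multiple of $z_{l,j}$.

We claim that $E^i_t$ vanishes on the product of any equation of $\Sigma_i$ with any monomial of degree less than $i$. This is vacuous for $i=0$. For the step to $i+1\leq\Delta$ it is enough to consider monomials $qz$ as above, of degree at most $i$. Each equation of $\Sigma_{i+1}$ arises from an equation $e$ of $\Sigma_i$. If $n_e\geq1$, then $qP_z$ is $e$ times a function of degree less than $i$. So by the induction hypothesis
\begin{equation}\label{eq:drop}
E^i_{t_z}(qP_z)=0\qquad\text{if }n_e\geq1.
\end{equation}

Consider first a slot equation $\sum_jc_jz_{l,j}$ of a slot $l$ belonging to $e$. If $l\in S$, then $E^{i+1}_t$ maps its product with $qz$ to $c_{j_l}E^i_{t_z}(qP_z)$, which is zero by \eqref{eq:drop}. If $l\notin S$, then $P_{zz_{l,j}}$ does not depend on $j$, and $\sum_jc_jt_{zz_{l,j}}=0$ because $t$ is consistent and $|S|<\Delta$. So the value is again zero.

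Consider then the equation $e-\sum_lz_{l,0}$, multiplied by $qz$. The summand $e$ contributes $E^i_{t_z}(qP_ze)$. Let $n'_e\leq n_e$ be the number of slots $l\in S$ that belong to $e$ and have $j_l=0$. The slots in $S$ contribute $-n'_eE^i_{t_z}(qP_z)$. The other $p-1-n_e$ slots together contribute $-E^i_{t_z}(qP_z(e-n_e))$. This is also correct when $n_e=p-1$, since $(e)_p=e^p-e$ is the zero function. The total is $(n_e-n'_e)E^i_{t_z}(qP_z)$. It vanishes trivially if $n_e=0$, and by \eqref{eq:drop} otherwise. This proves the claim.

Finally, extend each assignment of the wide variables to all variables of $\mathcal B_d$, by letting the $p-1$ variables of $s_g$ encode the residue of $c_0+c_1w_{i_1}+\cdots+c_gw_{i_g}$ in unary. Each new variable is a function of one affine form over $\F_p$, and so has degree at most $p-1$. Let $E_t$ be the pull-back along this extension, followed by $E^\Delta_t$. Properties (D1) and (D3) were shown above. Of the equations \eqref{eq:narrowB} only $s_G=0$ can fail, and its indicator of failure pulls back to $e^{p-1}$. So for $\deg q<d$, the function $q\cdot\mathbf 1[s_G\neq0]$ pulls back to $e$ times a function of degree at most $(p-1)(d-1)+p-2<\Delta$. The claim gives (D2).
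\end{proof}

\begin{theorem}\label{thm:B}
Fix a prime $p$. For large enough $d$ there is a monotone function of $r\leq2^{O(d\log d)}$ variables that has a monotone span program of size $r$ over a finite extension of $\F_p$, but requires size $2^{\Omega(d^2\log d)}$ over $\F_p$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:gal} to the tiling for $\mathcal B_d$ from Lemma~\ref{lem:upper}. With $\omega=\Delta^2$, the left side of \eqref{eq:room} is $2^{O(d^3\log d)}$, while $N=p^{d^4}-1$. So \eqref{eq:room} holds for large $d$. By Lemma~\ref{lem:designB} and Theorem~\ref{thm:lifting}, every program over $\F_p$ has size at least $M^d/4=2^{\Omega(d^2\log d)}$.
\end{proof}

Choosing $d=\Theta(\log r/\log\log r)$ and adding unused variables gives the following.

\begin{corollary}\label{cor:fixed}
For every prime $p$ and every large $r$, some monotone function of $r$ variables has a monotone span program of size at most $r$ over a finite extension of $\F_p$, but requires size $r^{\Omega(\log r/\log\log r)}$ over $\F_p$.
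\end{corollary}

\section{Conclusions and open questions}

The characteristic of the field does not determine monotone span program size up to a polynomial. Real constants can save an exponential factor over rational ones, and every finite prime field is superpolynomially weaker than its algebraic closure.

For a fixed prime our gap is only quasipolynomial, and the main remaining question is whether it can be made exponential, for instance over $\F_2$. Our arguments also depend on monotonicity, through the supports of the terms of a tiling. They do not decide whether algebraic constants give superpolynomial savings for general span programs or for arithmetic circuits.

\begin{thebibliography}{99}
\small
\bibitem{BGW} L.~Babai, A.~G\'al and A.~Wigderson. Superpolynomial lower bounds for monotone span programs. \emph{Combinatorica} 19, 1999.
\bibitem{BK} L.~Babai and B.~Kivva. Matrix rigidity depends on the target field. In \emph{CCC}, 2021.
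\bibitem{BCEIP} P.~Beame, S.~Cook, J.~Edmonds, R.~Impagliazzo and T.~Pitassi. The relative complexity of NP search problems. \emph{J. Comput. Syst. Sci.} 57, 1998.
\bibitem{Beimel} A.~Beimel. Secret-sharing schemes: a survey. In \emph{IWCC}, 2011.
\bibitem{BW} A.~Beimel and E.~Weinreb. Separating the power of monotone span programs over different fields. \emph{SIAM J. Comput.} 34, 2005.
\bibitem{CKMSW} D.~Chistikov, S.~Kiefer, I.~Maru\v{s}i\'c, M.~Shirmohammadi and J.~Worrell. Nonnegative matrix factorization requires irrationality. \emph{SIAM J. Appl. Algebra Geom.} 1, 2017.
\bibitem{dR} S.~F. de~Rezende, O.~Meir, J.~Nordstr\"om, T.~Pitassi, R.~Robere and M.~Vinyals. Lifting with simple gadgets and applications to circuit and proof complexity. In \emph{FOCS}, 2020. arXiv:2001.02144.
\bibitem{EG} G.~Elek and {\L}.~Grabowski. Almost commuting matrices with respect to the rank metric. arXiv:1708.05338.
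\bibitem{Gal} A.~G\'al. A characterization of span program size and improved lower bounds for monotone span programs. \emph{Comput. Complexity} 10, 2001.
\bibitem{Grigoriev} D.~Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. \emph{Comput. Complexity} 10, 2001.
\bibitem{Hakoniemi} T.~Hakoniemi. Monomial-size vs. bit-complexity in Sums-of-Squares and Polynomial Calculus. In \emph{LICS}, 2021.
\bibitem{HY} P.~Hrube\v{s} and A.~Yehudayoff. Arithmetic complexity in ring extensions. \emph{Theory of Computing} 7, 2011.
\bibitem{KW} M.~Karchmer and A.~Wigderson. On span programs. In \emph{Structure in Complexity Theory}, 1993.
\bibitem{KP} D.~Kazhdan and A.~Polishchuk. Almost invariant subspaces and operators. arXiv:2107.08085.
\bibitem{KZ} D.~Kazhdan and T.~Ziegler. Approximate cohomology. arXiv:1702.01308.
\bibitem{PR} T.~Pitassi and R.~Robere. Lifting Nullstellensatz to monotone span programs over any field. In \emph{STOC}, 2018.
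\bibitem{PolishchukRyan} A.~Polishchuk and J.~Ryan. Almost invariant elements in modular lattices and subspaces. arXiv:2612.00906.
\bibitem{PS} P.~Pudl\'ak and J.~Sgall. Algebraic models of computation and interpolation for algebraic proof systems. In \emph{Proof Complexity and Feasible Arithmetics}, DIMACS Series 39, 1998.
\bibitem{RW} P.~Raghavendra and B.~Weitz. On the bit complexity of sum-of-squares proofs. In \emph{ICALP}, 2017.
\bibitem{Razborov} A.~A. Razborov. Applications of matrix methods to the theory of lower bounds in computational complexity. \emph{Combinatorica} 10, 1990.
\bibitem{RPRC} R.~Robere, T.~Pitassi, B.~Rossman and S.~A. Cook. Exponential lower bounds for monotone span programs. In \emph{FOCS}, 2016.
\bibitem{Shitov} Y.~Shitov. Nonnegative rank depends on the field. \emph{Math. Program.} 186, 2021.
\bibitem{Wagner} F.~O. Wagner. Almost invariant families. \emph{Bull. London Math. Soc.} 30, 1998.
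\end{thebibliography}

\end{document}
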